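\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Codominated vertices and minimal dominating sets]{Codominated vertices, clique-whiskering, and minimal dominating sets of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A disjoint union of triangles on $n$ vertices has $3^{n/3}\approx 1.4422^n$ minimal dominating sets, and it has been an open question whether a chordal graph can have more. We show that it can: for every large $n$, there is a connected chordal graph of order $n$ with more than $1.4432^n$ minimal dominating sets. The proof rests on a clique-whiskering operation that uses codominated vertices to reproduce the minimal transversals of an arbitrary hypergraph inside a chordal graph. We also prove that $3^{n/3}$ is an upper bound for strongly chordal graphs, that is, for chordal graphs without induced suns, and we determine when it is attained. On the other hand, no finite list of forbidden suns guarantees this bound, and it already fails for undirected path graphs of clique number four.
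\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the largest number of minimal dominating sets that a chordal graph of a given order can have. We prove that this number is exponentially larger than the one attained by disjoint triangles, which are known to be extremal among split graphs and among interval graphs~\cite{CLL,GHKKV}. We also identify induced suns as the cause of this difference.

Let $G=(V,E)$ be a graph of order $n$. A set $S\subseteq V$ is \emph{dominating} if it meets the closed neighborhood of every vertex, and we write $\md(G)$ for the number of inclusion-minimal dominating sets of $G$. Every maximal independent set is of this kind. By the theorem of Moon and Moser~\cite{MM}, there are at most $3^{n/3}$ maximal independent sets, with equality for disjoint triangles. The corresponding problem for $\md(G)$ governs the worst-case running time of algorithms that list these sets. Fomin, Grandoni, Pyatkin and Stepanov~\cite{FGPS} proved that $\md(G)\leq 1.7159^n$, while disjoint octahedra give $15^{n/6}\approx 1.5704^n$.

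Couturier, Heggernes, van 't Hof and Kratsch~\cite{CHHK} took up the problem within graph classes. For chordal graphs they obtained the upper bound $1.6181^n$, against the lower bound $3^{n/3}$. The upper bound was reduced to $1.5214^n$ by Abu-Khzam and Heggernes~\cite{AH}, and then to $1.5048^n$ by Golovach, Kratsch, Liedloff and Sayadi~\cite{GKLS}. To our knowledge the lower bound has never been improved, and the results on subclasses all point to its being optimal. The inequality $\md(G)\leq 3^{n/3}$ holds for split graphs~\cite{CLL}, and for interval graphs and trees~\cite{GHKKV}. For trees, Rote~\cite{GR} showed that the exact growth rate is $95^{1/13}\approx 1.4195$. We prove that the inequality nevertheless fails for chordal graphs (see Question~\ref{que:main} and Theorem~\ref{thm:main}).

Our approach comes from the work of B\i y\i ko\u glu and Civan~\cite{BC} on vertex-decomposable graphs. They call a vertex \emph{codominated} if its closed neighborhood contains that of another vertex. They run their inductions along such vertices, and they manufacture them by placing cone-vertices over the cliques of an edge-clique partition. Both devices carry over to domination. A minimal dominating set never contains two vertices with nested closed neighborhoods, and this drives an induction for upper bounds. Moreover, a codominated vertex is dominated automatically, so it may be given new neighbors without disturbing the choices made around it. We use this freedom to attach cone-vertices to a graph at an arbitrarily small cost relative to $3^{n/3}$.

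In Section~\ref{sec:strong}, we carry out the induction. It shows that $\md(G)\leq 3^{n/3}$ for every strongly chordal graph $G$, and it yields the extremal graphs (see Theorem~\ref{thm:strong}).

Section~\ref{sec:whisker} contains the main result. We prove that any hypergraph on $t$ vertices with more than $3^{t/3}$ minimal transversals gives rise to a chordal graph with $\md(G)>3^{n/3}$, regardless of how many edges the hypergraph has. Starting from the Fano plane, we obtain an explicit example of order $637$ and the lower bound $1.4432^n$.

In Section~\ref{sec:suns}, we examine how close to being strongly chordal such examples can be. We find them among undirected path graphs of clique number four, and among chordal graphs whose induced suns are all larger than a prescribed size.

\subsection{Preliminaries}
Graphs are finite and simple, and $N_G[v]$ denotes the closed neighborhood of a vertex $v$ in $G$. A graph is \emph{chordal} if it has no induced cycle of length at least four. A vertex is \emph{simplicial} if its neighbors form a clique. Such a vertex lies on no induced cycle of length at least four, so adding a simplicial vertex preserves chordality.

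For $k\geq 3$, the \emph{$k$-sun} consists of a clique $\{u_1,\ldots,u_k\}$ and an independent set $\{w_1,\ldots,w_k\}$, where the neighbors of $w_i$ are exactly $u_i$ and $u_{i+1}$, with indices taken modulo $k$. A chordal graph without an induced sun is \emph{strongly chordal}. Forests, block graphs and interval graphs are examples.

A \emph{hypergraph} $\HH$ on a finite set $U$ is a family of subsets of $U$, called its edges. A set $T\subseteq U$ is a \emph{transversal} if it meets every edge. A transversal $T$ is minimal exactly when every $u\in T$ has a \emph{private edge}, meaning an edge $e$ with $e\cap T=\{u\}$. We denote the number of minimal transversals by $\tr(\HH)$. Thus $\tr(\HH)=1$ if $\HH$ has no edges, and $\tr(\HH)=0$ if the empty set is an edge. Discarding the edges that are not inclusion-minimal does not change the transversals.

The dominating sets of $G$ are the transversals of $\{N_G[v]\colon v\in V\}$. Accordingly, a dominating set $S$ is minimal exactly when every $u\in S$ has a \emph{private neighbor}, which is a vertex $v$, possibly equal to $u$, with $N_G[v]\cap S=\{u\}$. Finally, $\md$ is multiplicative over disjoint unions.

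\section{Codominated vertices and strongly chordal graphs}\label{sec:strong}

We begin with a class of graphs in which codominated vertices are plentiful enough to force the bound $3^{n/3}$. During the induction only some of the vertices remain to be dominated, so we need a relative form of the notion from~\cite{BC}.

\begin{definition}
Let $G=(V,E)$ be a graph, let $Y\subseteq V$, and let $x,y$ be distinct vertices. We say that $x$ is \emph{codominated by $y$ on $Y$} if $N_G[y]\cap Y\subseteq N_G[x]\cap Y$. When $Y=V$, we omit the reference to $Y$.
\end{definition}

For $X,Y\subseteq V$, let $\HH(X,Y)$ be the hypergraph on $X$ whose edges are the sets $N_G[v]\cap X$ with $v\in Y$. In particular, $\md(G)=\tr(\HH(V,V))$.

\begin{lemma}\label{lem:codom}
If $x,y\in X$ and $x$ is codominated by $y$ on $Y$, then every edge of $\HH(X,Y)$ containing $y$ contains $x$. In particular, no minimal transversal of $\HH(X,Y)$ contains both vertices.
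\end{lemma}
\begin{proof}
If $v\in Y$ and $y\in N_G[v]$, then $v\in N_G[y]\cap Y\subseteq N_G[x]$, so $x\in N_G[v]$. Hence $y$ has no private edge in a transversal containing $x$.
\end{proof}

The required supply of such pairs comes from a theorem of Farber.

\begin{theorem}\cite{MF}\label{thm:farber}
A graph $G$ is strongly chordal if and only if its vertices admit a linear order with the following property: if $v\leq v'$ and $x\leq x'$, where $x,x'\in N_G[v]$ and $x\in N_G[v']$, then $x'\in N_G[v']$.
\end{theorem}

\begin{proposition}\label{prop:strong}
Let $G=(V,E)$ be strongly chordal and let $X,Y\subseteq V$. Then $\tr(\HH(X,Y))\leq 3^{|X|/3}$, with equality if and only if the minimal edges of $\HH(X,Y)$ partition $X$ into triples.
\end{proposition}
\begin{proof}
A partition into triples clearly gives equality. For the remaining claims we use induction on $|X|$, and write $\HH:=\HH(X,Y)$. After shrinking $Y$, we may assume that every edge of $\HH$ is minimal. If $Y=\emptyset$, then $\tr(\HH)=1$, and equality holds only for $X=\emptyset$. If the empty set is an edge, then $\tr(\HH)=0$. We exclude these two cases from now on.

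Order $V$ as in Theorem~\ref{thm:farber}. Let $v$ be the first vertex of $Y$, and let $x_1<\cdots<x_d$ be the elements of the edge $e:=N_G[v]\cap X$. By the choice of $v$, the vertex $x_j$ is codominated by $x_i$ on $Y$ whenever $i<j$. Lemma~\ref{lem:codom} shows that every minimal transversal $T$ of $\HH$ contains exactly one vertex $x_i$ of $e$. The private edges of the other vertices of $T$ avoid $x_i$, so $T\setminus\{x_i\}$ is a minimal transversal of $\HH_i:=\HH(X\setminus e,\,Y\setminus N_G[x_i])$. Therefore
\begin{equation*}
\tr(\HH)\leq\sum_{i=1}^d\tr(\HH_i)\leq d\cdot 3^{(|X|-d)/3}\leq 3^{|X|/3},
\end{equation*}
where the last inequality is strict unless $d=3$.

Suppose that equality holds throughout. Then $d=3$, and by induction the minimal edges of each $\HH_i$ form a partition $\PP_i$ of $X\setminus e$ into triples. By Lemma~\ref{lem:codom}, an edge of $\HH$ containing $x_1$ contains $e$, and hence equals $e$. So the edges of $\HH_1$ are the sets $f\setminus e$, where $f\neq e$ is an edge of $\HH$. By the same lemma, every edge meeting $e$ contains $x_3$. So the edges of $\HH_3$ are the edges of $\HH$ that are disjoint from $e$.

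Each triple of $\PP_3$ is thus an edge of $\HH_1$, and must contain a triple of $\PP_1$. This gives $\PP_1=\PP_3$. Consequently, every edge $f\neq e$ of $\HH$ contains a triple of $\PP_3$. That triple is itself an edge of $\HH$, so it equals $f$. The edges of $\HH$ are therefore $e$ and the members of $\PP_3$, and they partition $X$ into triples.
\end{proof}

The next statement extends the bounds of~\cite{GHKKV} for interval graphs and trees.

\begin{theorem}\label{thm:strong}
If $G$ is a strongly chordal graph of order $n$, then $\md(G)\leq 3^{n/3}$. Equality holds if and only if $V(G)$ can be partitioned into triangles, each containing a vertex of degree two in $G$.
\end{theorem}
\begin{proof}
The inequality is Proposition~\ref{prop:strong} with $X=Y=V(G)$. If $G$ has a partition as described, then its triangles are exactly the minimal closed neighborhoods, and equality follows.

Conversely, in the case of equality the minimal closed neighborhoods are triples $N_G[y_1],\ldots,N_G[y_{n/3}]$ that partition $V(G)$. Any vertex $v$ satisfies $N_G[y_i]\subseteq N_G[v]$ for some $i$. Then $y_i\in N_G[v]$, so $v\in N_G[y_i]$. Hence $v$ is adjacent to the other two vertices of its own triple. Every triple is therefore a triangle, and $y_i$ has degree two.
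\end{proof}

\section{Clique-whiskering and minimal transversals}\label{sec:whisker}

We now turn to the following question, which the bounds of~\cite{AH,CHHK,GKLS} leave open.

\begin{question}\label{que:main}
Does every chordal graph $G$ of order $n$ satisfy $\md(G)\leq 3^{n/3}$?
\end{question}

A hypergraph on $t$ vertices can have as many as $\binom{t}{\lfloor t/2\rfloor}$ minimal transversals. It is tempting to make its vertex set a clique and to put a cone-vertex over each edge, in the manner of the edge-clique-whiskering of~\cite{BC}. However, the result is a split graph, so by~\cite{CLL} the added vertices always cancel the gain. We therefore extend each cone-vertex to a larger piece that contributes almost a factor of three for every three of its vertices.

\begin{definition}\label{defn:whisker}
Let $B$ be a graph, let $\Pi=(W_1,\ldots,W_m)$ be a list of nonempty cliques of $B$, with repetitions allowed, and let $r\geq 1$. The graph $B^{\Pi,r}$ is obtained from $B$ by performing the following steps for each $1\leq i\leq m$:
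\begin{itemize}
\item[(i)] add a path $z_ip_iq_i$ on three new vertices, and join $z_i$ to every vertex of $W_i$;
\item[(ii)] for each $1\leq j\leq r$, add a triangle on three new vertices $a_{ij},b_{ij},c_{ij}$, and join $q_i$ to $a_{ij}$ and $b_{ij}$.
\end{itemize}
We call $z_i$ a \emph{cone-vertex}. The $3(r+1)$ vertices added for the index $i$ form the $i$-th \emph{tail} (see Figure~\ref{fig:tail}).
\end{definition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\draw[dashed] (0,0) ellipse (0.5 and 1.1);
\node at (-1,0) {$W_i$};
\node[v] (u1) at (0,0.6) {};
\node[v] (u2) at (0,-0.6) {};
\node[v,label=below:$z_i$] (z) at (1.5,0) {};
\node[v,label=below:$p_i$] (p) at (2.8,0) {};
\node[v,label=below left:$q_i$] (q) at (4.1,0) {};
\node[v,label=above:$a_{i1}$] (a1) at (5.4,1.6) {};
\node[v,label=below right:$b_{i1}$] (b1) at (5.4,0.7) {};
\node[v,label=right:$c_{i1}$] (c1) at (6.6,1.15) {};
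\node[v,label=below:$a_{i2}$] (a2) at (5.4,-1.6) {};
\node[v,label=above right:$b_{i2}$] (b2) at (5.4,-0.7) {};
\node[v,label=right:$c_{i2}$] (c2) at (6.6,-1.15) {};
\draw (z)--(u1)--(u2)--(z)--(p)--(q);
\draw (q)--(a1)--(c1)--(b1)--(q) (a1)--(b1);
\draw (q)--(a2)--(c2)--(b2)--(q) (a2)--(b2);
\end{tikzpicture}
\end{center}
\caption{A tail of $B^{\Pi,r}$ with $r=2$ and $|W_i|=2$.}
\label{fig:tail}
\end{figure}

\begin{lemma}\label{lem:chordal}
If $B$ is a connected chordal graph, then so is $B^{\Pi,r}$.
\end{lemma}
\begin{proof}
Build each tail by adding first $z_i,p_i,q_i$ and then $a_{ij},b_{ij},c_{ij}$ for each $j$, in this order. Every vertex is joined to a nonempty clique at the moment it is added.
\end{proof}

Write $G=B^{\Pi,r}$. The $i$-th tail is partitioned into the $r+1$ triples
\begin{equation*}
N_G[p_i]=\{z_i,p_i,q_i\}\quad\text{and}\quad N_G[c_{ij}]=\{a_{ij},b_{ij},c_{ij}\}\quad(1\leq j\leq r),
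\end{equation*}
which we call its \emph{cells}. The vertices $a_{ij}$ and $b_{ij}$ are codominated by $c_{ij}$, so their edges to $q_i$ take away none of the three choices in their triangle. At the same time, these edges dominate $q_i$ for all but one of the $3^r$ choices. The path $z_ip_iq_i$ can then play the part of a triangle, with one essential difference: choosing $q_i$ leaves $z_i$ available as a private neighbor for a vertex of $B$.

\begin{definition}
A \emph{selection} in the $i$-th tail is a set consisting of exactly one vertex from each of its cells, other than the set $\{z_i,c_{i1},\ldots,c_{ir}\}$. A selection is \emph{active} if it contains $q_i$.
\end{definition}

Each tail has $3^{r+1}-1$ selections, of which $3^r$ are active. The proportion of inactive selections is therefore
\begin{equation}\label{eq:inactive}
\frac{2\cdot 3^r-1}{3^{r+1}-1}<\frac23.
\end{equation}

\begin{lemma}\label{lem:lift}
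Let $A_i$ be a selection in the $i$-th tail of $G=B^{\Pi,r}$ for each $1\leq i\leq m$. Suppose that $T\subseteq V(B)$ dominates $B$ and is a minimal transversal of $\{W_i\colon A_i\text{ is active}\}$. Then $S:=T\cup A_1\cup\cdots\cup A_m$ is a minimal dominating set of $G$.
\end{lemma}
\begin{proof}
We first check that $S$ is dominating. The vertices of $B$ are dominated by $T$. Since $S$ meets every cell, it dominates $p_i$ and all of the vertices $a_{ij},b_{ij},c_{ij}$. If $A_i$ contains $p_i$ or $q_i$, then it dominates $q_i$. Otherwise it contains $z_i$, and by the definition of a selection it also contains some $a_{ij}$ or $b_{ij}$, which dominates $q_i$. As for $z_i$, an inactive selection contains $z_i$ or $p_i$, while for an active selection the set $T$ meets $W_i$.

It remains to find private neighbors. The set $S$ meets each cell exactly once, and the cells are the closed neighborhoods of the vertices $p_i$ and $c_{ij}$. These vertices thus serve as private neighbors for all members of $A_1\cup\cdots\cup A_m$. If $u\in T$, then the minimality of $T$ provides an index $i$ for which $A_i$ is active and $W_i\cap T=\{u\}$. Since $q_i\in A_i$, neither $z_i$ nor $p_i$ belongs to $S$. Hence $N_G[z_i]=W_i\cup\{z_i,p_i\}$ meets $S$ only in $u$.
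\end{proof}

\begin{remark}
The observation that only the minimal closed neighborhoods matter for domination is standard; see, for instance,~\cite{KLMN}. The idea of surrounding a vertex with many small pendant pieces, so that it is dominated in nearly all configurations, is present in the extremal trees of Rote~\cite{GR}. What we add is the use of such pieces to supply private neighbors for prescribed cliques.
\end{remark}

We can now reproduce any hypergraph with an arbitrarily small loss.

\begin{theorem}\label{thm:transfer}
Let $\HH$ be a hypergraph on $t$ vertices with $m\geq 1$ edges, all nonempty, and let $\varepsilon>0$. Let $B$ be the complete graph on the vertices of $\HH$. Then there are $k,r\geq 1$ such that, when $\Pi$ lists every edge of $\HH$ exactly $k$ times, the connected chordal graph $G=B^{\Pi,r}$ satisfies
\begin{equation*}
\frac{\md(G)}{3^{|V(G)|/3}}\geq(1-\varepsilon)\,\frac{\tr(\HH)}{3^{t/3}}.
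\end{equation*}
\end{theorem}
\begin{proof}
The graph $G$ has $km$ tails and $t+3km(r+1)$ vertices. There are $(3^{r+1}-1)^{km}$ ways to choose a selection in every tail. By~\eqref{eq:inactive}, the proportion of these choices in which each edge of $\HH$ has an active selection in at least one of its $k$ tails is at least $(1-(2/3)^k)^m$.

Every minimal transversal of $\HH$ is nonempty, and so dominates $B$. By Lemma~\ref{lem:lift}, it combines with any such choice to give a minimal dominating set of $G$. Distinct combinations give distinct sets, whence
\begin{equation*}
\frac{\md(G)}{3^{|V(G)|/3}}\geq\frac{\tr(\HH)}{3^{t/3}}\left(1-(2/3)^k\right)^m\left(1-3^{-r-1}\right)^{km}.
\end{equation*}
The last two factors are as close to one as we wish if we choose first $k$ and then $r$ large enough.
\end{proof}

This already answers Question~\ref{que:main} in the negative, since the four triples of a four-element set have $6>3^{4/3}$ minimal transversals. For an explicit bound we use the Fano plane, and we also count some of the choices in which an edge has no active selection.

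\begin{theorem}\label{thm:main}
There is a connected chordal graph $G_0$ of order $637$ with
\begin{equation*}
\md(G_0)>21\cdot 728^{35}>1.53\cdot 3^{637/3}.
\end{equation*}
Furthermore, for every sufficiently large $n$ there is a connected chordal graph $G$ of order $n$ with $\md(G)>1.4432^n$.
\end{theorem}
\begin{proof}
Let $B_0$ be the complete graph on the seven points of the Fano plane, and let $\Pi_0$ list the complement of each of the seven lines five times. We set $G_0:=B_0^{\Pi_0,5}$. This graph has $35$ tails with $18$ vertices each, so its order is $637$. Every tail has $728$ selections, of which $485$ are inactive.

Choose a selection in each tail uniformly and independently. Call a line \emph{active} if at least one of the five tails over its complement receives an active selection. The lines are then inactive independently, each with probability
\begin{equation*}
\rho:=(485/728)^5,\qquad 0.1312<\rho<0.1313.
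\end{equation*}
Let $\FF$ be the hypergraph formed by the complements of the active lines. A set $T$ of points is a transversal of $\FF$ exactly when no active line contains it. A point $u\in T$ has a private edge exactly when some active line contains $T\setminus\{u\}$ and misses $u$. We consider two kinds of sets $T$.

{\it Case 1:} $T$ is one of the $28$ non-collinear triples. It is always a transversal, and it is minimal when the three lines spanned by its pairs are active. This has probability $(1-\rho)^3$.

{\it Case 2:} $T$ is one of the $21$ pairs. It is a minimal transversal when the line it spans is inactive and, for each point of $T$, at least one of the two other lines through that point is active. The five lines involved are distinct, so this has probability $\rho(1-\rho^2)^2$.

The expected number of nonempty minimal transversals of $\FF$ is therefore at least
\begin{equation*}
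28(1-\rho)^3+21\rho(1-\rho^2)^2>18.35+2.66>21.
\end{equation*}
In other words, there are more than $M:=21\cdot 728^{35}$ ways to choose the $35$ selections together with a nonempty minimal transversal $T$ of the resulting hypergraph. Any such $T$ dominates $B_0$, so Lemma~\ref{lem:lift} gives $\md(G_0)>M$. Since $3^{637/3}=3^{7/3}\cdot 729^{35}$ and $3^7<13^3$, Bernoulli's inequality yields
\begin{equation*}
\frac{M}{3^{637/3}}>\frac{21}{13}\left(1-\frac{35}{729}\right)>1.53.
\end{equation*}

For the second claim, write $n=637\ell+s$ with $\ell\geq 1$ and $0\leq s<637$. Take $\ell$ disjoint copies of $B_0$, link consecutive copies by a single edge, and add $s$ further vertices, each adjacent exactly to the vertices of the first copy. The resulting graph $B$ is connected and chordal. Let $\Pi$ be the concatenation of the $\ell$ copies of $\Pi_0$. By Lemma~\ref{lem:chordal}, $G:=B^{\Pi,5}$ is a connected chordal graph, and its order is $n$.

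Make one of the choices counted above in each copy. The union of the $\ell$ sets $T$ meets every copy of $B_0$, so it dominates $B$. As the copies are disjoint, this union is also a minimal transversal of the cliques with active selections. Lemma~\ref{lem:lift} now gives $\md(G)>M^{\ell}\geq\lambda^{n-636}$, where $\lambda:=M^{1/637}$. Using $\ln 1.53>0.425$, we find that
\begin{equation*}
\lambda>3^{1/3}\left(1+\frac{0.425}{637}\right)>1.44224\cdot 1.000667>1.4432.
\end{equation*}
Hence $\md(G)>1.4432^n$ once $n$ is large enough.
\end{proof}

\begin{corollary}
No algorithm lists the minimal dominating sets of all chordal graphs of order $n$ in time $O(1.4432^n)$. In particular, the running time $3^{n/3}n^{O(1)}$ cannot be achieved.
\end{corollary}
\begin{proof}
The output may consist of more than $\lambda^{n-636}$ sets, where $\lambda>1.4432$.
\end{proof}

\section{Path graphs and forbidden suns}\label{sec:suns}

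By Theorem~\ref{thm:strong}, a chordal graph with $\md(G)>3^{n/3}$ must contain an induced sun. In this section we show that two natural relaxations of the known sufficient conditions no longer imply the bound. Both classes considered below are closed under disjoint unions, so a single example yields a family that exceeds $3^{n/3}$ by an exponential factor.

An \emph{undirected path graph} is the intersection graph of a family of paths in a tree. When the tree is itself a path, one obtains the interval graphs.

\begin{proposition}\label{prop:path}
There is a connected undirected path graph $G$ of clique number four with $\md(G)>3^{|V(G)|/3}$.
\end{proposition}
\begin{proof}
Let $\HH$ be the hypergraph on $\{1,2,3,4\}$ with edges $\{1,2,3\}$, $\{1,2,4\}$ and $\{3,4\}$. Its minimal transversals are the five pairs other than $\{1,2\}$. Since $5>3^{4/3}$, Theorem~\ref{thm:transfer} provides $k$, $r$ and a graph $G=B^{\Pi,r}$ with $\md(G)>3^{|V(G)|/3}$. In the proof of Lemma~\ref{lem:chordal}, every vertex added to $B=K_4$ is joined to at most three earlier vertices, so the clique number of $G$ is four.

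To represent $G$ by paths, start with a tree consisting of a center and three legs, one for each edge of $\HH$, where each leg has $k$ nodes besides the center. Every vertex of $\HH$ lies in exactly two edges. Represent it by the union of the two corresponding legs, including the center. Assign the $k$ tails over an edge bijectively to the non-central nodes of its leg. If the $i$-th tail is assigned to the node $o$, attach a new path $o\,o'\,s_0\,s_1\cdots s_r$ to the tree, together with a new leaf $s_j'$ at $s_j$ for each $1\leq j\leq r$. Represent $z_i$ by $oo'$, $p_i$ by $o's_0$, and $q_i$ by $s_0\cdots s_r$. Finally, represent both $a_{ij}$ and $b_{ij}$ by $s_js_j'$, and $c_{ij}$ by the single node $s_j'$. The intersection graph of these paths is $G$.
\end{proof}

We next exclude all small suns. A \emph{cycle of length $k\geq 2$} in a hypergraph consists of distinct vertices $u_1,\ldots,u_k$ and distinct edges $e_1,\ldots,e_k$ with $u_i,u_{i+1}\in e_i$, where indices are taken modulo $k$.

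\begin{lemma}\label{lem:sun}
Let $B$ be the complete graph on the vertices of a hypergraph $\HH$, and let $\Pi$ be a list of nonempty edges of $\HH$. If $B^{\Pi,r}$ contains an induced $k$-sun, then $\HH$ has a cycle of length $k$.
\end{lemma}
\begin{proof}
The edges $z_ip_i$ and $p_iq_i$ are bridges, and each set $\{q_i,a_{ij},b_{ij},c_{ij}\}$ induces a block. A sun is $2$-connected and has at least six vertices, so it lies in the subgraph induced by $V(B)$ and the cone-vertices. The cone-vertices are simplicial in this subgraph, whereas the vertices $u_1,\ldots,u_k$ of the sun are not. Hence $u_1,\ldots,u_k\in V(B)$. Each $w_i$ is non-adjacent to one of them, so it is a cone-vertex. The corresponding edge $e_i$ of $\HH$ meets $\{u_1,\ldots,u_k\}$ exactly in $\{u_i,u_{i+1}\}$. These edges are thus distinct, and they form the required cycle.
\end{proof}

We therefore need hypergraphs with many minimal transversals and no short cycles. We find them inside the hypergraphs of the following theorem, which is stated in~\cite{FLSUW} in terms of their bipartite incidence graphs.

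\begin{theorem}\cite{FLSUW}\label{thm:girth}
For all integers $s,D,g\geq 2$, there is a nonempty finite hypergraph without cycles of length at most $g$ in which every edge has $s$ vertices and every vertex lies in $D$ edges.
\end{theorem}

We also use two standard estimates~\cite{AS}. By the Chernoff bound, a binomial random variable of mean $\mu$ falls outside $[\mu/2,3\mu/2]$ with probability at most $2\exp(-\mu/12)$. By the Lov\'asz local lemma, if each of $t$ events has probability at most $1/(3(d+1))$ and is mutually independent of all but at most $d$ of the others, then with probability at least $(1-1/(d+1))^t$ none of them occurs.

\begin{lemma}\label{lem:random}
For every $g\geq 2$, there is a hypergraph $\HH$ on some number $t\geq 1$ of vertices that has no cycle of length at most $g$ and satisfies $\tr(\HH)>1.7^t$.
\end{lemma}
\begin{proof}
We fix $s=200$, and put $\mu:=2^{1-s}D$ and $d:=(sD)^2$. Choose $D$ so large that $\mu\geq 12$ and $2\exp(-\mu/12)\leq 1/(3(d+1))$. Let $\FF$ be a hypergraph given by Theorem~\ref{thm:girth}, with vertex set $U$ of size $t$. For $T\subseteq U$ and $u\in U$, let $f_T(u)$ be the number of edges $e$ of $\FF$ with $u\in e$ and $(e\setminus\{u\})\cap T=\emptyset$. Call $T$ \emph{typical} if $\mu/2\leq f_T(u)\leq 3\mu/2$ for every $u\in U$.

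We first count the typical sets. Since $\FF$ has no cycle of length two, the edges through $u$ are pairwise disjoint outside $u$. For a uniformly random $T\subseteq U$, the variable $f_T(u)$ is therefore binomial with mean $\mu$. It depends on the membership in $T$ of at most $sD$ vertices, and each vertex affects at most $sD$ of these variables. The two estimates above show that $T$ is typical with probability at least $(1-1/(d+1))^t\geq 0.99^t$. So there are at least $1.98^t$ typical sets.

Now form a random hypergraph $\HH$ on $U$ by keeping each edge of $\FF$ independently with probability $\theta:=6/\mu\leq 1/2$. Fix a typical set $T$. The number of edges of $\FF$ disjoint from $T$ is
\begin{equation*}
\frac1s\sum_{u\notin T}f_T(u)\leq\frac{3\mu t}{2s}.
\end{equation*}
As $1-\theta\geq\exp(-2\theta)$, the probability that none of them is kept is at least $\exp(-18t/s)\geq 0.91^t$. For each $u\in T$, at least $\mu/2$ edges of $\FF$ meet $T$ exactly in $u$. The probability that at least one of these is kept is at least $1-\exp(-3)>0.95$.

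The $|T|+1$ events just described involve pairwise disjoint sets of edges, so they are independent. When all of them occur, $T$ is a minimal transversal of $\HH$. Summing over the typical sets, we see that the expectation of $\tr(\HH)$ is at least $(1.98\cdot 0.91\cdot 0.95)^t>1.7^t$. Some outcome attains at least the expectation, and no outcome has a cycle of length at most $g$.
\end{proof}

\begin{theorem}\label{thm:suns}
For every $g\geq 3$, there is a connected chordal graph $G$ with $\md(G)>3^{|V(G)|/3}$ that has no induced $k$-sun for any $3\leq k\leq g$.
\end{theorem}
\begin{proof}
Let $\HH$ be as in Lemma~\ref{lem:random}. Since $\tr(\HH)>1$, it has at least one edge and no empty edge. Since $\tr(\HH)>3^{t/3}$, Theorem~\ref{thm:transfer} with a small enough $\varepsilon$ gives a connected chordal graph $G$ with $\md(G)>3^{|V(G)|/3}$. Lemma~\ref{lem:sun} rules out the listed suns.
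\end{proof}

\section{Conclusion}
Let $\lambda_{\mathrm{ch}}$ be the supremum of $\md(G)^{1/|V(G)|}$ over all nonempty chordal graphs. Theorem~\ref{thm:main} and the upper bound of~\cite{GKLS} give
\begin{equation*}
3^{1/3}<1.4432<\lambda_{\mathrm{ch}}\leq 1.5048.
\end{equation*}
This settles Question~\ref{que:main}, but it leaves no evident candidate for the true growth rate. We do not claim that our choice of hypergraph or of tail is the best one.

\begin{problem}
What is the value of $\lambda_{\mathrm{ch}}$, and is it attained by a finite graph?
\end{problem}

Chordal graphs of clique number at most two are forests, so they obey the bound $3^{n/3}$. By Proposition~\ref{prop:path}, the bound fails at clique number four. One case remains.

\begin{problem}
Does every $K_4$-free chordal graph of order $n$ have at most $3^{n/3}$ minimal dominating sets?
\end{problem}

Theorem~\ref{thm:transfer} alone cannot give a negative answer. Its output is $K_4$-free only if the hypergraph has at most three vertices, and such a hypergraph never has more than $3^{t/3}$ minimal transversals. Lemma~\ref{lem:lift} applies to an arbitrary base graph, however, and may be of use here.

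\end{document}
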